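\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf SENSIBLE QUANTUM MECHANICS FROM UNANIMITY:\\
MUST THE MEASURE OF PERCEPTIONS BE LINEAR?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Page's {\it Sensible Quantum Mechanics} (SQM) postulates that sets of
perceptions have measures given by expectation values of positive
{\it awareness operators}.  Here that postulate is derived.  Let the
probabilities of perceptions depend continuously on the quantum state,
subject to {\it unanimity}: if two decohered branches give a set of
perceptions the same probability, then so does their combination.  If two
probabilities vary independently, and four disjoint sets have probabilities
that vary at all, then awareness operators exist and are unique up to one
common factor.  Neither condition can be dropped.  In particular, three
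perceptions admit a logarithmic rule that is unanimous but is not of the SQM
form.  For pure states with a large environment, unanimity also implies that
only the reduced density matrix matters.  It gives Born's rule, up to one
weight per outcome, for a single measurement with at least four outcomes.
\end{abstract}

\section{Introduction}

A quantum state does not say by itself what is experienced in it.  Some rule
must lead from the state to probabilities for perceptions, and two questions
arise about any such rule.  What general form must it have?  Which rule of
that form holds in our universe?  This paper is about the first question.

Page's answer \cite{P95} is Sensible Quantum Mechanics.  Each subset $S$ of
the set $M$ of perceptions has a positive awareness operator $A(S)$, additive
in $S$.  In the state $\sigma$ the set has measure $\sigma[A(S)]$, and its
probability is
\begin{equation}
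P_\sigma(S)=\frac{\sigma[A(S)]}{\sigma[A(M)]}.
\label{sqm}
\end{equation}
The denominator may depend on the state, since some states may hold more
perception than others.  Page later proved that the narrower Born rule, with
orthogonal projections summing to unity, fails in a universe containing
copies of an observer \cite{P09}.  Equation~(\ref{sqm}) itself has remained a
postulate.  Page has considered nonlinear rivals, such as relative
probabilities $\sigma[A_j]^s$ with $s\neq1$, and he prefers the linear rule
on grounds of simplicity \cite{P22}.

The usual derivations of quantum probabilities do not decide this issue.
Gleason and Busch \cite{GB} begin with outcomes that are already represented
by operators.  Deutsch and Wallace \cite{DW}, Zurek \cite{Z}, and Sebens and
Carroll \cite{SC} begin with outcomes attached to branches, and they argue
from symmetry or from indifference to the environment.  Masanes, Galley, and
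M\"uller \cite{MGM} take outcome probabilities to average linearly over
ensembles, which those of Eq.~(\ref{sqm}) generally do not.

Here I shall obtain Eq.~(\ref{sqm}) without first attaching any operator,
subspace, or weight to a perception.  The main assumption is
{\it unanimity}: a probability on which two decohered branches agree is also
the probability when both branches are present.  Nothing except continuity is
assumed about a set on which they disagree.  I shall show that unanimity
forces SQM outside two degenerate situations, and that both of these really
contain other rules.

The principle is a relative of Savage's sure-thing principle \cite{Sav} and
of betweenness in decision theory \cite{Dek}, where ratios of linear
functionals were characterized by Bolker and by Chew \cite{BC}.  The closest
earlier theorems I know are those of Billot, Gilboa, Samet, and Schmeidler
\cite{BGSS} and of Hamze Bajgiran and Owhadi \cite{BO}.  They get a ratio
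formula by assuming that the {\it entire} distribution for a combination is a
weighted average of the two separate distributions.  The same property has
been proposed for quantum evolutions \cite{RC}.  It says that the two
branches have a relative weight that is the same for all sets $S$, which is
much of what one would like to explain.  For nonatomic measures one can pass
from unanimity to such a common weight by Lyapunov's theorem, as in Mongin's
work \cite{Mon}.  For discrete perceptions, the setting of
\cite{P09,P22}, that argument is unavailable, and its conclusion can be
false.  The theorem below covers discrete and continuous perceptions alike,
and it shows that four is the least number of perceptions that suffices.

\section{Axioms for a Rule of Perception}

I shall keep Page's description of the quantum world by an algebra of
operators and a state.  To be definite, let $\Sigma$ be the set of normal
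states of a von Neumann algebra.  The main example is the set of density
operators on a Hilbert space.  (The states of a $C^*$-algebra are covered by
passing to its enveloping von Neumann algebra.)  The set $M$ is any
measurable space, and its subsets are always taken to be measurable.

For two states $\sigma$ and $\tau$, write
\begin{equation}
\sigma_t=(1-t)\sigma+t\tau,\qquad 0\le t\le1.
\end{equation}
This is what the algebra sees of a superposition of two branches, with
amplitudes $\sqrt{1-t}$ and $\sqrt t$, when an environment holds orthogonal
records of them.  The number $t$ is only a label for the state and is never
interpreted as a probability.  In place of Page's other two axioms I shall
assume the following:

{\bf Probability Axiom}:  The states in which perceptions occur form a convex
set $\Sigma_+\subseteq\Sigma$, and each $\sigma\in\Sigma_+$ determines a
probability measure $P_\sigma$ on $M$.  A branch without perceptions changes
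nothing: if $\sigma\in\Sigma_+$ and $\tau\notin\Sigma_+$, then
$\sigma_t\in\Sigma_+$ and $P_{\sigma_t}=P_\sigma$ for $t<1$.

{\bf Continuity Axiom}:  For $\sigma,\tau\in\Sigma_+$ and each $S$, the
probability $P_{\sigma_t}(S)$ is continuous in $t\in[0,1]$.

{\bf Unanimity Axiom}:  For $\sigma,\tau\in\Sigma_+$ and each $S$, if
$P_\sigma(S)=P_\tau(S)$, then $P_{\sigma_t}(S)=P_\sigma(S)$ for all $t$.

Every SQM rule obeys these axioms, with
$\Sigma_+=\{\sigma:\sigma[A(M)]>0\}$.  To see how a rival can fail, take
relative probabilities $q_j^s$, where the $q_j$ are expectation values of
three orthogonal projections.  States with $q=(\frac12,\frac12,0)$ and
$q=(\frac12,0,\frac12)$ both give the first perception probability
$\frac12$.  Their equal mixture gives it $1/(1+2^{1-s})$, which is $\frac12$
only for $s=1$.

Call a real function on a convex set {\it straight} (or quasi-linear) if it
is continuous along every segment and its level sets are convex.  The last
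two axioms say that each function $\sigma\mapsto P_\sigma(S)$ is straight on
$\Sigma_+$.  A straight function is monotone along every segment, since
otherwise it would take some value on both sides of a point where it has a
different value.

Call a set $S$ {\it variable} if $P_\sigma(S)$ is not constant on $\Sigma_+$.
Call the rule {\it rich} if it meets two conditions:
\begin{itemize}
\item[(R1)] There are disjoint sets $S_1,S_2$ and numbers $c_1,c_2$ such that
$P_\sigma(S_1)-c_1$ and $P_\sigma(S_2)-c_2$ take all four combinations of
strict signs as $\sigma$ varies.
\item[(R2)] There are four disjoint variable sets.
\end{itemize}

Condition (R1) says that two probabilities vary independently.  Indeed, on
the convex hull of the four states in (R1), the pair $(P(S_1),P(S_2))$ covers
a neighborhood of $(c_1,c_2)$.  To see this, fix a value $c$ near $c_2$.
Between the two states with $P(S_1)<c_1$ there is one with $P(S_2)=c$, and
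likewise between the two with $P(S_1)>c_1$.  On the segment joining these new
states $P(S_2)$ stays equal to $c$, while $P(S_1)$ sweeps through an interval
about $c_1$ that can be taken independent of $c$.

Richness is a mild demand.  It holds whenever there are four disjoint sets
$S_i$, each with probability above $\frac34$ in some state.  Then (R2) is
clear.  For (R1) take $c_1=c_2=\frac14$.  The states for $S_1$, $S_2$, and
$S_3$ supply three combinations of signs.  Between the first two states
$P(S_1\cup S_2)>\frac34$, so the point with $P(S_1)=\frac12$ supplies the
fourth.

The main result can now be stated.

{\bf Awareness Operator Theorem}:  {\it A rich rule obeys the three axioms if
and only if there is a positive-operator-valued measure $A$ on $M$, with
values in the algebra, such that $\Sigma_+=\{\sigma:\sigma[A(M)]>0\}$ and
Eq.~{\rm(\ref{sqm})} holds on $\Sigma_+$.  The measure $A$ is unique up to
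one positive constant factor.}

Thus even the unnormalized measure that Page takes as fundamental is fixed,
up to a unit, by the normalized probabilities.  Explicitly, whenever
$P_\sigma(S)\ne P_\tau(S)$,
\begin{equation}
\frac{\tau[A(M)]}{\sigma[A(M)]}
=\frac{P_{\sigma_{1/2}}(S)-P_\sigma(S)}{P_\tau(S)-P_{\sigma_{1/2}}(S)}.
\end{equation}
By the uniqueness, the probabilities come from one ordinary generalized
measurement, the same for all states, exactly when $A(M)$ is a multiple of
the identity.

The proof takes the next three sections.  Three sets of perceptions force the
rule to be analytic, a fourth forces it to be a ratio of affine functions,
and these functions then give the operators.

\section{Three Sets of Perceptions}

In this section and the next, $\Omega$ is an open convex subset of
$\mathbb R^n$.

Let $f$ be straight on $\Omega$, and let $\inf f<c<\sup f$.  The sets
$\{f>c\}$ and $\{f\le c\}$ are convex and complementary, so a hyperplane
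$H_c$ separates them.  By continuity along lines, $\{f>c\}$ is exactly the
part of $\Omega$ strictly on one side of $H_c$, and $f=c$ on
$H_c\cap\Omega$.  The same argument shows that $\{f<c\}$ is open, so $f$ is
continuous.  I shall call the $H_c$ the {\it hyperplanes of $f$}.  No two of
them meet inside $\Omega$.

{\bf Three-Set Lemma}:  {\it Let $f_1,f_2,f_3$ be straight functions on
$\Omega$ with constant sum.  If the image of $(f_1,f_2)$ has an interior
point, then the $f_i$ are real analytic on $\Omega$, and their differentials
are pairwise independent at every point.}

For three families of lines in a plane with distinct directions, this belongs
to the classical theorem of Graf and Sauer \cite{GS}.  The use of power sums
below comes from the traditional proofs of the converse of Abel's theorem
\cite{Web}.  I give a full proof because here the dimension is arbitrary, and
the functions might have flat pieces or common hyperplanes.

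{\it Proof.}  Fix a point of $\Omega$ and take it as the origin.  Two
hyperplanes of $f_i$ that pass within $\delta$ of it make an angle
$O(\delta)$, since they do not meet in a fixed ball about the origin.  So if
hyperplanes of $f_i$ come arbitrarily near the origin, they approach one
limiting direction.  Choose coordinates
$(x,y)\in\mathbb R\times\mathbb R^{n-1}$ with the $x$ axis transverse to
these limiting hyperplanes, of which there are at most three.

For small $\delta$, each hyperplane of $f_i$ that meets the box
$Q=\{|x|<\delta,\ |y|<\delta\}$ is then a graph
\begin{equation}
x=\xi+b_i(\xi)\cdot y,
\end{equation}
where $\xi$ is its intercept and $|b_i|\le C$.  There is an $r>\delta$ such
that these graphs stay in $\Omega$ for $|y|\le r$.  Since they do not meet
there, $|b_i(\xi)-b_i(\xi')|\le|\xi-\xi'|/r$.  Extend $b_i$ to all real $\xi$
by continuity and linear interpolation, keeping both bounds.

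Put $\phi_i(x)=f_i(x,0)$, which is monotone.  Let $\chi(u)$ be 1 for $u>0$
and 0 otherwise.  The value of $f_i$ at a point is found by integrating over
the levels $c$ that lie below it, so on $Q$
\begin{equation}
f_i(x,y)={\rm const}+\int\chi\bigl(x-\xi-b_i(\xi)\cdot y\bigr)\,d\nu_i(\xi).
\label{layer}
\end{equation}
Here $\nu_i$ is the image of Lebesgue measure on the interior of $f_i(Q)$
under the map from $c$ to the intercept of $H_c$, taken with a minus sign if
$\phi_i$ decreases.  It is a finite measure of one sign and of compact
support.  Setting $y=0$ shows that $d\nu_i=d\phi_i$ for $|\xi|<\delta$.  At
each point of $Q$ the argument of $\chi$ vanishes only on a $\nu_i$-null set,
since the point lies on at most one $H_c$.

Fix a unit vector $\eta\in\mathbb R^{n-1}$ and write $\beta_i=b_i\cdot\eta$.
For $k\ge1$ and $|x|,|\lambda|<\delta$, define
\begin{equation}
G_k(x,\lambda)=\sum_{i=1}^3\int
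\bigl(x-\xi-\lambda\beta_i(\xi)\bigr)_+^k\,d\nu_i(\xi),
\end{equation}
where $u_+=\max(u,0)$.  By dominated convergence and the null-set property,
$G_k$ has $k$ continuous derivatives.  By Eq.~(\ref{layer}) and the constancy
of $\sum f_i$, the derivative $\partial_x^kG_k$ is constant.  Hence $G_k$ is
a polynomial in $x$ of degree at most $k$, whose $x^k$ coefficient does not
depend on $\lambda$.  It follows that
\begin{equation}
\partial_\lambda^kG_k(x,0)
=(-1)^kk!\sum_i\int\beta_i(\xi)^k\,\chi(x-\xi)\,d\nu_i(\xi)
\end{equation}
is a polynomial in $x$ of degree at most $k-1$.  Differentiating in $x$ gives
an identity between measures on $|\xi|<\delta$,
\begin{equation}
\sum_i\beta_i^k\,d\nu_i=m_k(\xi)\,d\xi,\qquad
m_0=m_1=0,\qquad \deg m_k\le k-2,
\label{mom}
\end{equation}
where the case $k=0$ is just the constancy of $\sum\phi_i$.  In particular,
$m_2$ does not depend on $\xi$, and it is a quadratic form in $\eta$.  There
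are now two cases.

{\it First case: $m_2\ne0$ for some $\eta$.}  For such an $\eta$, put
$D_i=\prod_{j\ne i}(\beta_i-\beta_j)$.  Combining the identities for
$k=0,1,2$ gives
\begin{equation}
D_i\,d\nu_i=m_2\,d\xi.
\label{dens}
\end{equation}
The function $D_i$ is Lipschitz.  If it vanished at some
$\xi_0\in(-\delta,\delta)$, then $|\nu_i|$ would dominate a positive multiple
of $d\xi/|\xi-\xi_0|$ near $\xi_0$ and could not be finite.  So the $\beta_i$
are everywhere distinct, and $\phi_i'=m_2/D_i\ne0$.

Now use the identity $\sum_i\beta_i^k/D_i=h_{k-2}$, where $h_l$ is the
complete homogeneous symmetric polynomial of degree $l$ in the $\beta_i$.  By
Eq.~(\ref{mom}), $h_l=m_{l+2}/m_2$ is a polynomial in $\xi$ of degree at most
$l$.  The $\beta_i$ are therefore the three simple roots of the cubic
\begin{equation}
F(\xi,\beta)=\beta^3-h_1\beta^2+(h_1^2-h_2)\beta-(h_1^3-2h_1h_2+h_3).
\label{cubic}
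\end{equation}
So the $\beta_i$ and $\phi_i$ are analytic in $\xi$.  The directions $\eta$
with $m_2\ne0$ span $\mathbb R^{n-1}$, so the vectors $b_i$ are analytic too.

Since $\phi_i$ is strictly monotone, every $\xi\in(-\delta,\delta)$ is an
intercept, and $f_i(\xi+b_i(\xi)\cdot y,\,y)=\phi_i(\xi)$ for small $y$.  By
the inverse function theorem, $f_i$ is analytic near the origin.  At the
origin $df_i=\phi_i'(0)\,(dx-b_i(0)\cdot dy)$, and these three differentials
are pairwise independent.

{\it Second case: $m_2=0$ for all $\eta$.}  Two of the three measures have
the same sign, counting zero as either sign.  Relabel so that they are
$\nu_1$ and $\nu_2$.  Equation~(\ref{mom}) gives
\begin{equation}
(\beta_1-\beta_3)^2\,d\nu_1+(\beta_2-\beta_3)^2\,d\nu_2=0.
\end{equation}
So for $i=1,2$ we have $b_i=b_3$ at $\nu_i$-almost every
$\xi\in(-\delta,\delta)$.

Consider the points of $Q$ with $|x|+C|y|<\delta$.  For these, the integrand
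in Eq.~(\ref{layer}) does not depend on the point when $|\xi|\ge\delta$.
Also, $\xi+b_3(\xi)\cdot y$ increases strictly with $\xi$, so it equals $x$
at just one value $\hat\xi(x,y)\in(-\delta,\delta)$.  Equation~(\ref{layer})
then reads $f_i=\phi_i(\hat\xi)$ for $i=1,2$.  Thus a neighborhood of the
origin is mapped into a curve with monotone coordinates, which has zero area.
This conclusion is unaffected by the relabeling, since any pair of the $f_i$
is an invertible affine function of any other pair.

We have found that each point has either a neighborhood on which the
conclusion of the lemma holds or a neighborhood whose image has zero area.
The two kinds of points form disjoint open sets, and $\Omega$ is connected.
If all points were of the second kind, countably many such neighborhoods
would cover $\Omega$, and the whole image would have zero area.  Hence all
points are of the first kind.  $\Box$

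\section{Four Sets of Perceptions}

With four sets, unanimity also applies to unions of two, and this gives new
information.  It is a classical theme that four families of lines are more
rigid than three \cite{Web}.  Here we must also allow some of the families to
coincide.

{\bf Four-Set Lemma}:  {\it Let $p_1,\ldots,p_4$ be nonconstant real analytic
functions on $\Omega$ with constant sum.  Suppose that all $p_i$ and
$p_i+p_j$ are straight, and that the $dp_i$ span at least two dimensions at
every point.  Then there is a positive affine function $\gamma$ on $\Omega$
such that every $\gamma p_i$ is affine.}

{\it Proof.}  Write $a_i=dp_i$.  By analyticity, there is a ball on which
each $a_i$ is nowhere zero, and on which each of $a_i+a_j$ and
$a_i\wedge a_j$ is either nowhere zero or identically zero.  Work in this
ball.

If $f$ is analytic and straight with $df\ne0$, its level surfaces are flat.
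Its Hessian, as a quadratic form, then vanishes on the kernel of $df$, so
\begin{equation}
{\rm Hess}\,f=2\,df\;\omega_f
\label{hess}
\end{equation}
for a unique analytic one-form $\omega_f$.  The product here is that of
linear forms.  Write $\omega_i$ for $f=p_i$ and $\omega_{ij}$ for
$f=p_i+p_j$.  The first task is to show that the four $\omega_i$ are equal.

Suppose $a_i$ and $a_j$ are independent.  Adding their Hessians gives
$a_i(\omega_i-\omega_{ij})+a_j(\omega_j-\omega_{ij})=0$.  Hence, for some
scalar $\kappa_{ij}$,
\begin{equation}
\omega_i-\omega_{ij}=\kappa_{ij}a_j,\qquad
\omega_i-\omega_j=\kappa_{ij}(a_i+a_j).
\label{kappa}
\end{equation}
Suppose instead that they are dependent.  Then locally $p_j=\Phi(p_i)$ with
$\Phi'\ne0$, and $\omega_j-\omega_i=\Phi''a_i/(2\Phi')$.  This is again a
multiple of $a_i+a_j=(1+\Phi')a_i$, because if that sum vanishes, it does so
identically and $\Phi''=0$.

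At any one point, put $u=a_1+a_2$, $v=a_1+a_3$, and $w=a_1+a_4$.  Since
$\sum a_i=0$, we have shown that
\begin{equation}
\begin{aligned}
\omega_1-\omega_2,\ \ \omega_3-\omega_4&\in\mathbb Ru,\\
\omega_1-\omega_3,\ \ \omega_2-\omega_4&\in\mathbb Rv,\\
\omega_1-\omega_4,\ \ \omega_2-\omega_3&\in\mathbb Rw.
\end{aligned}
\end{equation}
The forms $u,v,w$ have the same span as the $a_i$, since $u+v+w=2a_1$.  After
relabeling, we may therefore assume that $w$ lies in neither $\mathbb Ru$ nor
$\mathbb Rv$.  Now $\omega_1-\omega_2+\omega_3-\omega_4$ lies in
$\mathbb Ru\cap\mathbb Rw$, and $\omega_1+\omega_2-\omega_3-\omega_4$ lies in
$\mathbb Rv\cap\mathbb Rw$.  Both vanish, so $\omega_1=\omega_4$ and
$\omega_2=\omega_3$.  Then $\omega_1-\omega_2$ lies in
$\mathbb Ru\cap\mathbb Rv$, and it vanishes unless $u$ and $v$ are nonzero
and parallel.

In that remaining case, $a_1=(w+u+v)/2$ and $a_4=(w-u-v)/2$ both lie outside
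$\mathbb Ru$.  So the pairs $a_1,a_2$ and $a_4,a_3$ are independent, and
Eq.~(\ref{kappa}) applies to both.  Its second part gives
$\kappa_{43}=-\kappa_{12}$.  We also have $\omega_{12}=\omega_{43}$, since
$p_1+p_2$ and $p_3+p_4$ have constant sum.  Its first part then gives
$\kappa_{12}a_2=-\kappa_{12}a_3$.  But $a_2+a_3=-w\ne0$, so $\kappa_{12}=0$.
Thus in every case the $\omega_i$ equal a single form $\omega$.

It follows that Eq.~(\ref{hess}) holds with this $\omega$ for every linear
combination $f$ of the $p_i$.  In components, it reads
$\partial_\mu\partial_\nu f=\omega_\mu\partial_\nu f+\omega_\nu\partial_\mu f$.
Define $\Theta_{\mu\nu}=\partial_\nu\omega_\mu-\omega_\mu\omega_\nu$.
Differentiating once more and using the symmetry of third derivatives, one
finds, for $a=df$ and all vectors $X,Y,Z$,
\begin{equation}
a(X)\,[\Theta(Y,Z)-\Theta(Z,Y)]+a(Y)\,\Theta(X,Z)-a(Z)\,\Theta(X,Y)=0.
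\label{integr}
\end{equation}
The available forms $a$ make up a space of dimension at least two, so every
$X$ is annihilated by a nonzero one.  Taking $Y=X$ and $a(Z)=1$ then gives
$\Theta(X,X)=0$, so $\Theta$ is antisymmetric.  Next, for any nonzero $a$,
taking $Y=X$ with $a(X)=1$ gives $3\Theta(X,Z)=0$.  Such vectors $X$ span the
space, so $\Theta=0$.

In particular $\omega$ is closed, and $\omega=-d\ln\gamma$ on the ball for
some positive $\gamma$.  Then
$\partial_\mu\partial_\nu\gamma=-\gamma\Theta_{\mu\nu}=0$, and
Eq.~(\ref{hess}) gives $\partial_\mu\partial_\nu(\gamma p_i)=0$.  So $\gamma$
and the $\gamma p_i$ are affine on the ball.  Extending $\gamma$ affinely,
analyticity makes the $\gamma p_i$ affine on all of $\Omega$.  If $\gamma$
vanished somewhere in $\Omega$, the affine function $\gamma p_1$ would vanish
on the same hyperplane, and $p_1$ would be constant.  Hence $\gamma>0$.
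$\Box$

The denominator is essentially unique.  Suppose that $p$ is nonconstant, that
$\gamma$ and $\gamma'$ are positive and affine, and that $\alpha=\gamma p$
and $\alpha'=\gamma'p$ are affine.  Then $\alpha\gamma'=\alpha'\gamma$.
Regard these functions as linear forms in homogeneous coordinates.  Since
$\alpha$ is not a multiple of $\gamma$, unique factorization makes $\gamma'$
a multiple of $\gamma$.

\section{Construction of the Awareness Operators}

We can now prove the theorem.  Choose finitely many states in $\Sigma_+$ that
exhibit (R1) and (R2).  Let $K$ be the convex hull of any finite subset of
$\Sigma_+$ containing them, and let $\Omega$ be the interior of $K$ in its
affine span.  Moving the chosen states slightly toward an interior point
preserves strict inequalities, so the rule is rich on $\Omega$.  For the
moment, ``variable'' will refer to $\Omega$.

Let $S_1,S_2$ be as in (R1), let $S_3$ be the rest of $M$, and put
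$f_i=P(S_i)$.  By the Three-Set Lemma, the $f_i$ are analytic with pairwise
independent differentials.

{\it Every probability is analytic on $\Omega$.}  By additivity and by the
symmetry among the $S_i$, it is enough to treat $g=P(T)$ for a variable set
$T\subseteq S_3$.  Take a hyperplane $H_c$ of $g$ and a point
$z\in H_c\cap\Omega$.  At least one of $df_1,df_2$ is nonzero along $H_c$ at
$z$, say $df_1$.  The flat level surface of $f_1$ through $z$ crosses $H_c$,
so it contains a point $z'$ with $g(z')>c$.  Every value close to $f_1(z)$ is
taken by $f_1$ both on $H_c$ and at a point close to $z'$.  On the segment
joining two such points, $f_1$ is constant while $g$ runs from $c$ to nearly
$g(z')$.  So the image of $(f_1,g)$ has an interior point.  The Three-Set
Lemma, applied to the probabilities of $S_1$, $T$, and the rest of $M$, shows
that $g$ is analytic.

{\it Some $S_i$ splits into two variable sets.}  Each of the four sets in
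(R2) has a variable intersection with some $S_i$.  So one $S_i$ contains two
disjoint variable sets $T$ and $T'$.  If $S_i\setminus T$ or
$S_i\setminus T'$ is variable, we are done.  Otherwise $P(T)$ and $P(T')$
both equal $f_i$ plus a constant.  Then $T\cup T'$ and its complement in
$S_i$ have probabilities $2f_i$ and $-f_i$ plus constants, so both are
variable.

{\it There is one denominator for all sets.}  The two parts of this
splitting, together with the other two sets $S_j$, satisfy the hypotheses of
the Four-Set Lemma.  It gives a positive affine $\gamma$ for which
$\gamma f_1,\gamma f_2,\gamma f_3$ are affine.  Now let $T$ be any subset of
any $S_i$.  If $T$ or $S_i\setminus T$ is not variable, then $\gamma P(T)$ is
plainly affine.  If both are variable, the lemma applies to this splitting
too, and its denominator is a multiple of $\gamma$ by the uniqueness applied
to $f_1$.  By additivity, $\gamma P(S)$ is affine on $\Omega$ for every $S$.

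{\it The formula extends to $\Sigma_+$.}  By continuity along segments,
$\gamma P(S)$ is affine on all of $K$, and $\gamma\ge0$ there.  Suppose
$\gamma$ vanished at a boundary state $\tau$.  Then $\gamma P(S_1)$ would
vanish there too, so $P(S_1)$ would be constant on each open segment from
$\tau$ to a state of $\Omega$.  By continuity it would equal $P_\tau(S_1)$
throughout $\Omega$, which is false.  So $\gamma>0$ on $K$.

Normalize $\gamma$ to be 1 at one of the originally chosen states.  By
uniqueness, the functions $\gamma$ for two nested hulls agree on the smaller.
Any finitely many states of $\Sigma_+$ lie in one such hull.  Hence there is
a single positive function $\gamma$ on $\Sigma_+$ such that
\begin{equation}
\mu_\sigma(S)=\gamma(\sigma)\,P_\sigma(S)
\end{equation}
is affine in $\sigma$ for every $S$.  It is unique up to a constant factor.

{\it States without perceptions have zero measure.}  If
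$\tau\notin\Sigma_+$ and $\sigma\in\Sigma_+$, then
$\tau=2\sigma_{1/2}-\sigma$ lies in the affine span of $\Sigma_+$.  So
$\mu(S)$ has a unique affine extension to $\Sigma$.  The equality
$P_{\sigma_{1/2}}=P_\sigma$ gives
\begin{equation}
\mu_\tau(S)=P_\sigma(S)\,\mu_\tau(M)\qquad
\mbox{for every }\sigma\in\Sigma_+.
\end{equation}
Since $P_\sigma(S_1)$ depends on $\sigma$, this forces $\mu_\tau(M)=0$, and
then $\mu_\tau(S)=0$ for all $S$.

{\it The measures are expectation values.}  We now have a nonnegative affine
function $\mu(S)$ on $\Sigma$.  It is bounded, for if states $\sigma^{(k)}$
gave it values at least $4^k$, the state $\sum_{k\ge1}2^{-k}\sigma^{(k)}$
would give it a value at least $2^k$ for every $k$.  It therefore extends to
a bounded positive linear functional on the predual of the algebra.  Such a
functional is a positive element $A(S)$ of the algebra, with
$\mu_\sigma(S)=\sigma[A(S)]$.  Each $\mu_\sigma$ is a measure, so $A$ is
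countably additive in the usual weak sense.  Equation~(\ref{sqm}) follows,
and the uniqueness of $\gamma$ gives that of $A$.  The converse was noted in
Section 2.  $\Box$

Only the last step used the operator algebra.  If a rich rule is continuous
and unanimous on a smaller convex set of states, as when the total measure is
unbounded, the argument still gives a unique affine measure on that set, up
to a constant factor.

\section{Pure States and Born's Rule}

One might suspect that writing the rule in terms of mixed states already
assumes something about squared amplitudes.  Indeed, arguments such as those
of \cite{Z,SC} take as a premise that operations on the environment leave the
probabilities unchanged.  Here that premise is itself a consequence of
unanimity.

Let the universe have Hilbert space ${\cal H}\otimes{\cal E}$, with the
environment ${\cal E}$ infinite-dimensional.  The {\it record} of a vector
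$\Psi$ is the smallest closed subspace $L\subseteq{\cal E}$ with
$\Psi\in{\cal H}\otimes L$.  Define richness as before, with unit vectors as
the states.

{\bf Pure State Theorem}:  {\it Let each unit vector $\Psi$, taken up to a
phase, determine a probability measure $P_\Psi$ on $M$, with each $P_\Psi(S)$
norm-continuous in $\Psi$.  Suppose that whenever $\Psi$ and $\Psi'$ have
orthogonal records and give a set $S$ the same probability, every
$\cos\theta\,\Psi+\sin\theta\,\Psi'$ also gives it that probability.  If the
rule is rich, there are awareness operators $A(S)$ on ${\cal H}$, unique up
to a common factor, with}
\begin{equation}
P_\Psi(S)=\frac{\langle\Psi|A(S)\otimes1|\Psi\rangle}
{\langle\Psi|A(M)\otimes1|\Psi\rangle}.
\label{pure}
\end{equation}

{\it Proof.}  First let $\Psi$ and $\Psi'$ have orthogonal records and the
same reduced density operator on ${\cal H}$.  They have Schmidt
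decompositions $\sum c_k\,e_k\otimes u_k$ and $\sum c_k\,e_k\otimes u_k'$,
with all the $u_k$ and $u_k'$ orthonormal.  The record of
$\Psi_\theta=\cos\theta\,\Psi+\sin\theta\,\Psi'$ is spanned by the vectors
$\cos\theta\,u_k+\sin\theta\,u_k'$.  It is therefore orthogonal to the record
of $\Psi_{\theta+\pi/2}$, for every $\theta$.

The function $g(\theta)=P_{\Psi_\theta}(S)$ is continuous and has period
$\pi$.  So $g(\theta+\pi/2)-g(\theta)$ reverses its sign when $\theta$
advances by $\pi/2$, and it vanishes at some $\theta_0$.  Unanimity for the
pair $\Psi_{\theta_0},\Psi_{\theta_0+\pi/2}$ makes $g$ constant.  Hence
$P_\Psi=P_{\Psi'}$.

Call a vector {\it roomy} if its record has infinite codimension.  Let
$\Psi,\Psi'$ be roomy and have the same reduced density operator $\rho$.  By
choosing orthonormal vectors alternately, one finds mutually orthogonal
infinite-dimensional subspaces $N,N'$, with $N$ orthogonal to the record of
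$\Psi$ and $N'$ orthogonal to that of $\Psi'$.  Purify $\rho$ once in $N$ and
once in $N'$.  Three uses of the preceding result give $P_\Psi=P_{\Psi'}$.
So on roomy vectors the rule is a function $P_\rho$ of the density operator.

Any two density operators $\rho,\rho'$ have purifications with orthogonal
records whose sum still has infinite codimension.  Their superpositions are
roomy and purify $\cos^2\theta\,\rho+\sin^2\theta\,\rho'$.  Thus $P_\rho$
obeys the axioms of Section 2, with $\Sigma_+$ consisting of all density
operators.  Vectors of finite Schmidt rank are roomy and dense, so $P_\rho$
is rich.  The Awareness Operator Theorem gives Eq.~(\ref{pure}) for roomy
vectors, with a denominator that is positive for every density operator.
Continuity extends it to all unit vectors.  $\Box$

For a laboratory measurement one can add Page's No Extra Vision Principle
\cite{P09}, according to which an outcome with zero amplitude is not
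perceived.

{\bf Born Rule Corollary}:  {\it Let $\Pi_1,\ldots,\Pi_d$ be orthogonal
rank-one projections summing to the identity, with $d\ge4$, and let
$M=\{1,\ldots,d\}$.  Suppose the three axioms hold, all states have
perceptions, and $P_\sigma(j)=0$ whenever $\sigma[\Pi_j]=0$.  Then there are
constants $W_j>0$ with}
\begin{equation}
P_\sigma(j)=\frac{W_j\,\sigma[\Pi_j]}{\sum_kW_k\,\sigma[\Pi_k]}.
\end{equation}
{\it If one state with equal $\sigma[\Pi_j]$ has equal probabilities, then
$P_\sigma(j)=\sigma[\Pi_j]$ for all states.}

{\it Proof.}  The state $\Pi_j$ makes perception $j$ certain, so the rule is
rich.  The positive operator $A(j)$ has zero expectation value on the kernel
of $\Pi_j$, and so annihilates that kernel.  Hence $A(j)=W_j\Pi_j$, and
$W_j>0$ because $j$ can occur.  The last assumption makes the $W_j$ equal.
$\Box$

This argument concerns one fixed measurement.  It never compares different
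bases or subdivides an outcome into parts of equal amplitude.

\section{Perceptions of a Cat with Three Fates}

It remains to show that the two richness conditions are needed.  In each
example I shall use the fact that an SQM probability is a ratio of affine
functions of $t$ along any segment $\sigma_t$.

First consider the usual cat, alive or dead, and let $q$ be the expectation
value of the projection onto ``alive.''  Let $P^{\rm a}$ and $P^{\rm d}$ be
fixed probability measures on disjoint sets of perceptions, each giving
positive probability to at least two perceptions.  For $s>0$, the rule
\begin{equation}
P_\sigma=\frac{q^sP^{\rm a}+(1-q)^sP^{\rm d}}{q^s+(1-q)^s}
\end{equation}
makes every probability a continuous monotone function of $q$.  It therefore
obeys the axioms, and it satisfies (R2).  For $s\ne1$ it is not of the SQM
form.  So (R1) cannot be dropped, however many perceptions there are.

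Now let the cat be awake, asleep, or dead, with one perception for each.  Let
$q_1,q_2,q_3$ be the expectation values of the three projections, with
indices taken modulo 3.  We saw that the power rules are no longer unanimous.
However, put $\ell_j=4q_j+2q_{j+1}+q_{j+2}$ and define
\begin{equation}
P_\sigma(j)=\frac13\log_2\frac{2\ell_j}{\ell_{j+1}}
=\frac13\log_2\left(1+\frac{7q_j}{q_j+4q_{j+1}+2q_{j+2}}\right).
\label{logrule}
\end{equation}
The first expression shows that the three numbers sum to
$\frac13\log_28=1$.  The second shows that they are nonnegative, and that
$P_\sigma(j)=0$ exactly when $q_j=0$.  Thus a cat that is definitely awake is
perceived to be awake, and (R1) holds by the argument of Section 2.  Equal
$q_j$ give equal probabilities.

Each $P_\sigma(j)$ is an increasing function of a ratio of expectation
values, so it is straight.  Every nontrivial set of perceptions is a single
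perception or the complement of one.  Hence all three axioms hold.  But for
$(q_1,q_2,q_3)=(t,1-t,0)$,
\begin{equation}
P_\sigma(1)=\frac13\log_2\frac{4+4t}{4-3t},
\end{equation}
which is not a ratio of affine functions of $t$.  So the number four in (R2),
and in the Born Rule Corollary, cannot be lowered.

The proof of the Three-Set Lemma explains where such rules come from.
Consider a two-dimensional convex family of states on which two probabilities
vary independently.  Locally, the level lines $x=\xi+\beta y$ obey the cubic
equation $F(\xi,\beta)=0$ of Eq.~(\ref{cubic}).  By Eq.~(\ref{dens}), the
three probabilities are Abelian integrals $m_2\int d\xi/\partial_\beta F$ on
this curve.  Equation~(\ref{logrule}) is a case in which the cubic splits
into three lines.

Finally, it is essential that unanimity be required of {\it sets} of
perceptions.  For any $d\ge4$ and small $\epsilon>0$, with indices modulo
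$d$, the rule
\begin{equation}
P_\sigma(j)=\frac1d+\epsilon\ln\frac{1+q_j}{1+q_{j+1}}
\end{equation}
is rich and is unanimous for each single perception, but it is not of the SQM
form.

\section{Questions and Speculations}

Several matters are left open by these results:

1.  If unanimity holds only to within a small error, how close must the rule
be to Eq.~(\ref{sqm})?  The proofs above are for exact unanimity and give no
such estimate.

2.  Is it enough to impose unanimity on branches that are orthogonal within
${\cal H}$ itself, with no record in a separate environment?

3.  Does a version of the theorem survive if perceptions act back on the
quantum state, a possibility raised in \cite{P95}?

4.  What further principles select the awareness operators?  Every
positive-operator-valued measure satisfies the axioms, so unanimity leaves
the measure problem of cosmology untouched.

What has been settled is the general form of the rule.  For a universe with a
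rich variety of perceptions, and with probabilities that vary continuously,
Sensible Quantum Mechanics is equivalent to unanimity.  Any other such theory
must contain two branches that agree on the probability of some set of
perceptions and yet give it a different probability when both are present.

\end{document}
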